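\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[hmargin=2.6cm,vmargin=3.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Cal}{Cal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Int}{Int}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Quasi-morphisms on Weinstein manifolds vanish at small scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
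\maketitle

\begin{abstract}
We prove that on a Weinstein manifold of dimension at least four, the value of any homogeneous quasi-morphism on a Hamiltonian diffeomorphism with zero Calabi invariant tends to zero as the diffeomorphism is contracted by the Liouville flow. No continuity is assumed. It follows that Polterovich's conjecture on quasi-morphisms holds for the extension of the Hamiltonian group by the Liouville flow. Both statements fail in dimension two. For the Hamiltonian group itself, we prove the conjecture on every complete Liouville manifold for quasi-morphisms controlled by a spectral norm, and we verify it on the integrable maps of $T^*\T^n$, $n\geq2$.
\end{abstract}

\section{Background and main results}

A \emph{homogeneous quasi-morphism} on a group is a real-valued function $\mu$ which is additive on every cyclic subgroup and has finite defect
$$D(\mu)=\sup_{a,b}|\mu(ab)-\mu(a)-\mu(b)|\,.$$
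Such a function is conjugation-invariant and additive on commuting elements \cite{Calegari}.

Throughout, $(W,\omega=d\lambda)$ is a connected complete Liouville manifold of dimension $2n$. Thus the vector field $Y$ with $\iota_Y\omega=\lambda$ has a complete flow $\Delta_s$, and $W$ is an increasing union of compact domains along whose boundaries $Y$ points outward. We call $W$ \emph{Weinstein} if $Y$ is gradient-like for an exhausting Morse function \cite{CE}. Let $G=\wt\Ham(W)$ be the universal cover of the compactly supported Hamiltonian group, and let $\phi_H\in G$ be the element generated by $H\in C_c^\infty(W\times[0,1])$. The Calabi homomorphism is $\Cal(\phi_H)=\int_0^1\int_WH_t\,\omega^n\,dt$. Our results on $G$ apply to $\Ham(W)$ as well, by pulling back.

Quasi-morphisms on Hamiltonian groups have three main sources.
\begin{itemize}
\item \emph{Averaging} a rotation-type invariant over the manifold, see \cite{Shelukhin_action} and its references.
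\item \emph{Floer theory}, starting with Entov--Polterovich \cite{EP}. For cotangent bundles see \cite{MVZ,Shelukhin_Viterbo}.
\item \emph{Actions on hyperbolic graphs of curves}, introduced by Bowden--Hensel--Webb \cite{BHW} and developed further in \cite{JW,JL}. This method is specific to surfaces.
\end{itemize}
On a Liouville manifold the first two methods produce functions whose defect grows with the size of the support. This observation is behind the following conjecture, posed by L.~Polterovich for cotangent bundles and stated in general by Zapolsky \cite{Zapolsky}.

\begin{conj}\label{conj}
Every homogeneous quasi-morphism on $G$ is a homomorphism.
\end{conj}

\noindent By Banyaga's theorem \cite{Banyaga}, $[G,G]=\ker\Cal$, so the homomorphisms are the compositions of $\Cal$ with additive maps $\R\to\R$. In \cite{Zapolsky} the conclusion reads `a multiple of $\Cal$'. We assume no continuity, so we have to allow all additive maps.

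The conjecture is known for manifolds of the form $W'\times\R^2$, by an argument of Kotschick \cite{Kotschick}. For general $W$, Zapolsky \cite{Zapolsky} proved it for \emph{stable} quasi-morphisms, namely those satisfying $\mu(\phi_H)-\mu(\phi_K)\leq\int_0^1\max(H_t-K_t)\,dt$ for all $H,K$. Our main result concerns arbitrary homogeneous quasi-morphisms. To state it, consider the \emph{rescaling} automorphisms of $G$,
$$R_s(\phi)=\Delta_s\,\phi\,\Delta_s^{-1}\,,\qquad\text{that is}\qquad R_s(\phi_H)=\phi_{e^sH\circ\Delta_{-s}}\,.$$

\begin{thm}\label{thm:main}
Let $W$ be a Weinstein manifold of dimension at least four, and let $\mu$ be any homogeneous quasi-morphism on $G$. Then
$$\lim_{s\to\infty}\mu(R_{-s}\phi)=0\qquad\text{for every }\phi\in\ker\Cal\,.$$
\end{thm}

\noindent Adding an exact form to $\lambda$ does not affect the conclusion (Lemma \ref{lem:form}). In particular, the theorem applies to the fiberwise dilations of $T^*Q$ for every closed connected $Q$ of dimension at least two.

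Let $\wh G=G\rtimes\R$, where $\R$ acts by rescaling. This group covers the group of conformally symplectic diffeomorphisms generated by $\Ham(W)$ and the Liouville flow.

\begin{coroll}\label{cor:main}
Let $W$ be a Weinstein manifold of dimension at least four.
\begin{enumerate}
\item If $\mu$ is a homogeneous quasi-morphism on $G$ whose rescalings $\mu\circ R_s$ span a finite-dimensional space modulo homomorphisms, then $\mu$ is a homomorphism. In particular, either Conjecture \ref{conj} holds for $W$, or the space of homogeneous quasi-morphisms modulo homomorphisms is infinite-dimensional.
\item Every homogeneous quasi-morphism on $\wh G$ is a homomorphism, and it factors through $\wh G\to\R$. Every element of $G$ has zero stable commutator length in $\wh G$.
\end{enumerate}
\end{coroll}

Our second result holds on all complete Liouville manifolds. It involves the one-sided Hofer seminorm \cite{McDuff} and its symmetrization,
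$$\rho_+(\phi)=\inf_{\phi_H=\phi}\int_0^1\max_WH_t\,dt\,,\qquad \rho(\phi)=\rho_+(\phi)+\rho_+(\phi^{-1})\,.$$
A spectral invariant $c$, such as that of \cite{FS}, satisfies $c\leq\rho_+$. Hence the spectral norm $\gamma(\phi)=c(\phi)+c(\phi^{-1})$ is at most $\rho$.

\begin{thm}\label{thm:spectral}
Let $W$ be any complete Liouville manifold. A homogeneous quasi-morphism on $G$ which is bounded on each of the sets $\{\rho\leq r\}$, $r>0$, vanishes identically. In particular, this is the case if it is Lipschitz with respect to a spectral norm.
\end{thm}

\noindent A stable function $c$ with $c(1)=0$ satisfies $|c|\leq\rho$, so this contains the theorem of \cite{Zapolsky}. It also covers linear combinations of spectral invariants with coefficients of both signs, where the summands need not be quasi-morphisms. Such combinations are in general not monotone, while the proof in \cite{Zapolsky} relies on monotonicity.

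Finally, on $T^*\T^n$, with coordinates $(q,p)$, we verify the conjecture on the integrable maps. These are the maps generated by functions of $p$, the kind of Hamiltonian produced by symplectic homogenization \cite{Viterbo,MVZ}.

\begin{thm}\label{thm:tori}
Let $n\geq2$ and let $\mu$ be any homogeneous quasi-morphism on $\wt\Ham(T^*\T^n)$. Then $\mu(\phi_{h(p)})=0$ for every $h\in C_c^\infty(\R^n)$ with $\int h=0$.
\end{thm}

\begin{rem}
Theorem \ref{thm:main} and Corollary \ref{cor:main} fail in dimension two. Let $S$ be a closed oriented surface of positive genus, and give $W=S\setminus\{\mathrm{pt}\}$ a complete Weinstein structure. By \cite{BHW} there is a homogeneous quasi-morphism on $\Diff_0(S)$ which is nonzero on $\Ham(S)$. Its restriction $\mu$ to $\Ham(W)$ is invariant under rescaling, because on any compact set $\Delta_s$ agrees with an element of $\Diff_0(S)$. Moreover $\mu\neq0$. Indeed, an element of $\Ham(S)$ has a contractible fixed point, so it is conjugate in $\Diff_0(S)$ to the product of an element of $\Ham(W)$ and a map supported in a disk, and the quasi-morphism vanishes on the latter. A nonzero homomorphism is never invariant under rescaling, so $\mu$ also violates Conjecture \ref{conj}. Corollary \ref{cor:main} shows that counterexamples of this scale-invariant kind do not exist on Weinstein manifolds of higher dimension. This remark is not used below.
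\end{rem}

\noindent\textbf{Discussion.} We do not settle Conjecture \ref{conj} for $G$ itself in dimension four and higher, even for Hofer--Lipschitz quasi-morphisms. What we show is that a counterexample on such a Weinstein manifold must die out at small scales and must be unbounded on large spectral balls. As far as we know, the earlier results which assume nothing about $\mu$ require all compact subsets of $W$ to be displaceable. This excludes the cotangent bundle of every closed manifold.

Several ideas are borrowed. Letting the Liouville flow act on quasi-morphisms is the starting point of \cite{Zapolsky}. Lemma \ref{lem:normalize} is Kotschick's argument \cite{Kotschick}. Controlling fragmentation by putting skeleta in general position goes back to Burago--Ivanov--Polterovich \cite{BIP} and Tsuboi \cite{Tsuboi} in the smooth category. The proof of Theorem \ref{thm:spectral} uses the partial order of Eliashberg--Polterovich \cite{ElP}, and an averaging over conjugates in the spirit of Polterovich \cite{Polterovich} and Powers \cite{Powers}. The main new ingredient is the absorption lemma, Lemma \ref{lem:absorb}.

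\section{Proofs}

Section \ref{ss:prelim} contains general facts, and Section \ref{ss:Weinstein} the properties of Weinstein manifolds that we need. Theorem \ref{thm:main} and its corollary are proved in Sections \ref{ss:absorb} and \ref{ss:main}. The last two sections depend only on Section \ref{ss:prelim}.

\medskip
\noindent\textbf{Overview of the proof of Theorem \ref{thm:main}.} Let $F$ be the union of the cocores of the critical handles of $W$. Its complement is subcritical, so after subtracting a homomorphism, $\mu$ vanishes on every element supported away from a Hamiltonian image of $F$. Call such elements elementary. The supremum of $\mu$ over products of $N$ elementary elements is finite, and we pick a product $h$ which nearly attains it.

For a suitable $N$ and all large $s$, the element $g=R_{-s}\phi$ is a product of $N$ factors. Each factor is supported in a thin neighborhood of the skeleton with a hole in every top-dimensional cell. The $i$-th factor of $h$ avoids an image of $F$, and this image meets the skeleton in finitely many points. Since $n\geq2$, we can slide these points into the holes of the $i$-th factor of $g$. The two factors then merge into a single elementary element. The slides can be chosen so that all $N$ of them together change $h$ by just one elementary element. Thus $h$ absorbs $g$ without getting longer, and since $\mu(h)$ was nearly maximal, $\mu(g)$ is bounded independently of $N$. Applying this to the powers of $\phi$ gives the theorem.

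\subsection{Preliminaries}\label{ss:prelim}

Elements of $G$ act on $W$ through their time-one maps. If $\phi_H^t$ is the flow of $H$, then $\phi_H\phi_K$ is generated by $H_t+K_t\circ(\phi_H^t)^{-1}$, and $\phi_H^{-1}\phi_K$ is generated by $(K_t-H_t)\circ\phi_H^t$.

For an open set $U\subset W$, let $G_U\subset G$ be the subgroup of elements generated by Hamiltonians with compact support in $U$. We have $uG_Uu^{-1}=G_{u(U)}$ for $u\in G$, and $R_s(G_U)=G_{\Delta_s(U)}$. The subgroups attached to disjoint sets commute. We use two results of Banyaga \cite{Banyaga}. First, the subgroups attached to the members of any open cover generate $G$. Second, if $U$ is connected, then the commutator subgroup of $\wt\Ham(U)$ is the kernel of its Calabi homomorphism.

Call an open set $U$ \emph{dispersible} if each compact subset of $U$ has arbitrarily many pairwise disjoint images under $G$.

\begin{lemma}\label{lem:normalize}
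Let $U$ be nonempty, connected and dispersible, and let $\mu$ be a homogeneous quasi-morphism on $G$. There is an additive map $\tau\colon\R\to\R$ such that $\mu-\tau\circ\Cal$ vanishes on $G_U$.
\end{lemma}

\begin{proof}
Let $a,b\in G_U$ and $m\in\N$. Choose an open set $U'$ with compact closure in $U$ such that $a,b\in G_{U'}$, and $u_1,\dots,u_m\in G$ such that the sets $u_j(U')$ are pairwise disjoint. The map $\iota(x)=\prod_ju_jxu_j^{-1}$ is a homomorphism $G_{U'}\to G$, and $\mu\circ\iota=m\mu$ because the factors commute. Therefore $m|\mu(ab)-\mu(a)-\mu(b)|\leq D(\mu)$. Since $m$ is arbitrary, $\mu$ is a homomorphism on $G_U$. Its pullback to $\wt\Ham(U)$ then factors through $\Cal$.
\end{proof}

\begin{lemma}\label{lem:form}
Let $\lambda'=\lambda+df$ be another Liouville form with complete flow $\Delta_s'$, and let $R_s'$ be the corresponding rescaling. For all $\phi\in G$ and $s\in\R$, the elements $R_s\phi$ and $R'_s\phi$ are conjugate in $G$.
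\end{lemma}

\begin{proof}
The isotopy $\psi_t=\Delta_t'\Delta_{-t}$ satisfies $\psi_t^*\lambda'=\lambda+e^td(f\circ\Delta_{-t})$. Thus $\psi_t^*\lambda'-\lambda'$ is exact, and $\psi_t$ is Hamiltonian, possibly with noncompact support. By cutting off its Hamiltonian we obtain $w\in G$ which agrees with $\psi_s$ near the support of a Hamiltonian generating $R_s\phi$. Then $R_s'\phi=w(R_s\phi)w^{-1}$.
\end{proof}

We also need a supply of perturbations. Given a compact set $K\subset W$, choose $f_1,\dots,f_d\in C_c^\infty(W)$ whose Hamiltonian vector fields span $T_xW$ at each $x\in K$. For $a\in\R^d$ put $u_a=\phi_{\sum a_if_i}$. If $\cB\subset\R^d$ is a sufficiently small closed ball around the origin, then
\begin{equation}\label{eq:family}
\text{for each }x\in K\text{, the map }a\mapsto u_a^{-1}(x)\text{ is a submersion near }\cB\,.
\end{equation}
By parametric transversality, if $X\subset W$ and $Z\subset K$ are submanifolds, then $u_a(X)$ is transverse to $Z$ for almost every $a\in\cB$.

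\subsection{Weinstein manifolds}\label{ss:Weinstein}

\begin{prop}\label{prop:structure}
Let $W$ be the completion of a connected Weinstein domain of dimension $2n$. After adding an exact form to $\lambda$, in such a way that the Liouville flow stays complete, we can find a properly embedded $n$-dimensional submanifold $F\subset W$, possibly empty, a compact set $\Lambda$, and closed sets $C^0,C^1$ with the following properties.
\begin{enumerate}
\item $W\setminus F$ is dispersible.
\item $\Lambda$ is the disjoint union of finitely many submanifolds, called strata. Some of them are connected Lagrangians $L_1,\dots,L_k$, each open in $\Lambda$, and the rest have dimension less than $n$.
\item If $A\subset W$ is compact and $O$ is a neighborhood of $\Lambda$, then $\Delta_{-s}(A)\subset O$ for all large $s$.
\item $C^0$ and $C^1$ are disjoint and invariant under the Liouville flow, and the interior of each of them meets every $L_j$.
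\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: Handles.} Every Weinstein domain is Weinstein homotopic to one obtained from a subcritical domain by simultaneously attaching standard handles of index $n$ \cite[Chapters 11 and 12]{CE}. Homotopic domains have exact symplectomorphic completions \cite[Proposition 11.8]{CE}. After adding an exact form to $\lambda$, we may therefore assume the following. The field $Y$ is gradient-like for an exhausting Morse function $\varphi$ with finitely many critical points. The critical points $z_1,\dots,z_k$ of index $n$ lie on one level $c$, and all the others lie below it. Near each $z_j$ there are Darboux coordinates $(q,p)$ with
$$\omega=dp\wedge dq\,,\qquad\lambda=2p\,dq+q\,dp\,,\qquad Y=2p\,\partial_p-q\,\partial_q\,.$$

Let $\Lambda$ be the skeleton, stratified by the stable manifolds of the critical points, and let $L_j$ be the stable manifold of $z_j$. The closure of a stable manifold contains, apart from the manifold itself, only points in the stable manifolds of lower critical points. This gives (ii).

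Let $F$ be the union of the unstable manifolds of the $z_j$. It is properly embedded, because there are no critical points above the level $c$. The complement $W\setminus F$ consists of the points whose backward orbit enters the subcritical domain, so it is the completion of that domain. By Cieliebak's splitting theorem \cite[Theorem 14.16]{CE}, it is symplectomorphic to a product $W'\times\R^2$. Cutting off translations of $\R^2$ gives (i).

Properties (i) and (ii) do not involve $\lambda$, so we may still modify it.

\textbf{Step 2: Replacing each $z_j$ by a disk of zeros.} Let $B_j=\{|q|\leq r,\ |p|\leq r\}$ in the chart at $z_j$. If $r$ is small, a $Y$-orbit which leaves $B_j$ does so through the face $|p|=r$, and while still in the chart it reaches a level of $\varphi$ lying above all the boxes. Hence it never enters a box again, and it tends to infinity. In particular, $\Lambda\cap B_j=\{p=0\}$.

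Choose a smooth nonincreasing function $\beta$ which equals $1$ on $[0,r/3]$ and $0$ on $[2r/3,\infty)$. Let $f=\beta(|q|)\beta(|p|)\langle q,p\rangle$ on each box and $f=0$ elsewhere. Put $\lambda'=\lambda-df$. Its Liouville field $Y'$ differs from $Y$ only on a compact subset of the interiors of the boxes, so its flow $\Delta'_s$ is complete. In $B_j$ this field is given by
$$\dot p=2p-\partial_qf\,,\qquad\dot q=-q+\partial_pf\,.$$
We have $\partial_qf=0$ on $\{p=0\}$, so $\Lambda$ is invariant under $\Delta_s'$. Moreover,
$$\langle p,\partial_qf\rangle=\beta(|p|)\Big(\beta(|q|)\,|p|^2+\beta'(|q|)\frac{\langle q,p\rangle^2}{|q|}\Big)\leq|p|^2\,,$$
whence $\langle p,\dot p\rangle\geq|p|^2$.

It follows that the forward $Y'$-orbit of a point outside $\Lambda$ tends to infinity. If it meets no box, it is a $Y$-orbit. If it meets a box, then $p\neq0$ there, so it leaves the box, and from then on it follows a $Y$-orbit to infinity.

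Let $W_0$ be a large sublevel set of $\varphi$ containing the boxes in its interior. The compact sets $\Delta'_{-s}(W_0)$ decrease with $s$, and we have just shown that their intersection lies in $\Lambda$. Every compact set is carried into $W_0$ by $\Delta'_{-s}$ for large $s$. This proves (iii) for $\lambda'$.

\textbf{Step 3: The sets $C^0,C^1$.} On $\{|q|\leq r/3,\ |p|\leq r/3\}$ we have $Y'=p\,\partial_p$. Choose disjoint closed balls $E^0,E^1\subset\{|q|<r/3\}$ of positive radius. For $\epsilon\in\{0,1\}$, let $A^\epsilon$ be the union over all the boxes of the sets $E^\epsilon\times\{|p|\leq r/3\}$, and let $Z^\epsilon\subset A^\epsilon$ be the part where $|p|=r/3$. The backward flow maps $A^\epsilon$ into itself. Put
$$C^\epsilon=\bigcup_{s\in\R}\Delta'_s(A^\epsilon)=A^\epsilon\cup\bigcup_{s\geq0}\Delta'_s(Z^\epsilon)\,.$$
This set is invariant, and its interior meets every $L_j$. The compact set $Z^\epsilon$ is disjoint from $\Lambda$. By (iii) with $O=W\setminus Z^\epsilon$, the set $\Delta'_s(Z^\epsilon)$ misses any given compact set for large $s$. Hence $C^\epsilon$ is closed. The backward orbit of a point of $C^\epsilon$ eventually stays in $A^\epsilon$, so $C^0\cap C^1=\varnothing$.
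\end{proof}

\subsection{The absorption lemma}\label{ss:absorb}

In this section $n\geq2$, and $W,F,\Lambda,C^0,C^1$ are as in Proposition \ref{prop:structure}. An element of $G$ is \emph{elementary} if it is conjugate to an element of $G_{W\setminus F}$. Equivalently, it lies in $G_{W\setminus V}$ for some image $V$ of $F$ under $G$. Let $G^{(N)}$ be the set of products of $N$ elementary elements.

\begin{lemma}\label{lem:absorb}
Let $h\in G^{(N)}$ and $\epsilon_1,\dots,\epsilon_N\in\{0,1\}$. There are an open neighborhood $O$ of $\Lambda$ and an element $h'\in G$ such that
\begin{itemize}
\item $h'$ is the product of a conjugate of $h$ and one elementary element;
\item $g_1\cdots g_N\,h'\in G^{(N)}$ whenever $g_i\in G_{O\setminus C^{\epsilon_i}}$ for $i=1,\dots,N$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $h=\psi_N\cdots\psi_1$, where $\psi_i\in G_{W\setminus V_i}$ and $V_i$ is an image of $F$. Put
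$$h_0=1\,,\qquad h_i=\psi_i\cdots\psi_1\,,\qquad X_0=F\,,\qquad X_i=h_i(X_0)\,.$$

\textbf{Step 1: General position.} Suppose that an image of $F$ is transverse to all the strata of $\Lambda$. Then it misses the strata of dimension less than $n$. Its intersection with $\Lambda$ is compact, and it is discrete because the $L_j$ are open in $\Lambda$. So this intersection is a finite subset of $\bigcup_jL_j$.

By \eqref{eq:family} there is $w\in G$ such that all the $w(X_i)$ are transverse to the strata. Conjugate $h$, $\psi_i$ and $h_i$ by $w$, and replace $X_i$ and $V_i$ by their images under $w$. The relations $X_i=h_i(X_0)$ still hold, $X_0$ is an image of $F$, and the set
$$T=\Lambda\cap(X_0\cup\dots\cup X_N)$$
is now finite.

The closed set $V_i$ is disjoint from the compact support of a Hamiltonian generating $\psi_i$, and this persists under small perturbations of $V_i$. Using \eqref{eq:family} again, we may thus assume that each $V_i$ is transverse to the strata and disjoint from $T$.

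\textbf{Step 2: Sliding the intersection points.} We claim that for each $i$ there is $\sigma_i\in G$ with
\begin{equation}\label{eq:sigma}
\sigma_i\in G_{W\setminus(X_{i-1}\cup X_i)}\qquad\text{and}\qquad\sigma_i(V_i)\cap\Lambda\subset\Int C^{\epsilon_i}\,.
\end{equation}

Fix $j$. Since $n\geq2$, the manifold $L_j\setminus T$ is connected, and its compactly supported isotopies act transitively on finite subsets of a given cardinality. Hence there is a time-dependent vector field $\xi_t$ on $L_j$, supported in a compact set $K\subset L_j\setminus T$, whose time-one map carries $V_i\cap L_j$ into the nonempty open set $L_j\cap\Int C^{\epsilon_i}$.

The set $K$ is disjoint from the closed set $X_{i-1}\cup X_i\cup(\Lambda\setminus L_j)$. Choose a neighborhood of $K$ in $W$ which misses this closed set. By the Lagrangian neighborhood theorem, we can shrink it and identify it with an open subset of $T^*L_j$, so that $L_j$ corresponds to the zero section. Multiply the Hamiltonian of the cotangent lift of $\xi_t$ by a cutoff function which is compactly supported in this neighborhood and equals $1$ near $K$. The resulting flow preserves $L_j$, restricts on it to the flow of $\xi_t$, and fixes $\Lambda\setminus L_j$ pointwise.

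Let $\sigma_i$ be the product over $j$ of the elements of $G$ obtained in this way. It preserves $\Lambda$, so $\sigma_i(V_i)\cap\Lambda=\sigma_i(V_i\cap\Lambda)$, and \eqref{eq:sigma} follows.

\textbf{Step 3: The element $h'$.} Put $\psi_i'=\sigma_i\psi_i\sigma_i^{-1}$ and $h'=\psi_N'\cdots\psi_1'$. Since $\psi_i=h_ih_{i-1}^{-1}$, we have
$$\psi_i'=h_i\,k_i\,h_{i-1}^{-1}\,,\qquad\text{where}\qquad k_i=(h_i^{-1}\sigma_ih_i)\,(h_{i-1}^{-1}\sigma_i^{-1}h_{i-1})\,.$$
By \eqref{eq:sigma} and the relations $X_i=h_i(X_0)$, both factors of $k_i$ lie in $G_{W\setminus X_0}$. This subgroup does not depend on $i$. The product defining $h'$ telescopes to
$$h'=h\,k_N\cdots k_1\,,$$
and $k_N\cdots k_1\in G_{W\setminus X_0}$ is elementary. This proves the first assertion.

\textbf{Step 4: Merging the factors.} By \eqref{eq:sigma}, the closed sets $\sigma_i(V_i)\setminus\Int C^{\epsilon_i}$ are disjoint from $\Lambda$. Let $O$ be the complement of their union. Then $O\setminus C^{\epsilon_i}$ is disjoint from $\sigma_i(V_i)$.

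Let $g_i\in G_{O\setminus C^{\epsilon_i}}$. Both $g_i$ and $\psi_i'$ lie in $G_{W\setminus\sigma_i(V_i)}$, so $g_i\psi_i'$ is elementary. Put $e_0=1$ and $e_i=g_1\cdots g_i\,\psi_i'\cdots\psi_1'$. Then
$$e_ie_{i-1}^{-1}=(g_1\cdots g_{i-1})\,(g_i\psi_i')\,(g_1\cdots g_{i-1})^{-1}$$
is elementary for every $i$. Hence $g_1\cdots g_Nh'=e_N\in G^{(N)}$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}\label{ss:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The element $\phi$ is generated by a Hamiltonian supported in a connected Weinstein domain $W_0\subset W$. The open set $\wh W_0=\bigcup_s\Delta_s(W_0)$ is the completion of $W_0$. The natural homomorphism $\wt\Ham(\wh W_0)\to G$ commutes with rescaling and preserves $\Cal$. So we may assume that $W=\wh W_0$. By Lemma \ref{lem:form} we may also assume that $\lambda$ is as in Proposition \ref{prop:structure}.

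The set $W\setminus F$ is dispersible, and it is connected because $F$ has codimension $n\geq2$. Subtracting from $\mu$ the homomorphism given by Lemma \ref{lem:normalize} changes neither its defect nor its values on $\ker\Cal$. We may thus assume that $\mu$ vanishes on all elementary elements.

We claim that
\begin{equation}\label{eq:limsup}
\limsup_{s\to\infty}\mu(R_{-s}g)\leq2D(\mu)+1\qquad\text{for every }g\in G\,.
\end{equation}
The open sets $W\setminus C^0$ and $W\setminus C^1$ cover $W$. Hence $g=g_1\cdots g_N$ with $g_i\in G_{W\setminus C^{\epsilon_i}}$, for some $N$ and $\epsilon_1,\dots,\epsilon_N$. The number
$$S_N=\sup\{\mu(x)\,|\,x\in G^{(N)}\}$$
is at most $(N-1)D(\mu)$, so it is finite. Choose $h\in G^{(N)}$ with $\mu(h)\geq S_N-1$, and let $O$ and $h'$ be given by Lemma \ref{lem:absorb}. The first assertion of that lemma gives
$$\mu(h')\geq\mu(h)-D(\mu)\geq S_N-1-D(\mu)\,.$$
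By Proposition \ref{prop:structure} (iii) and (iv), for all large $s$ we have $R_{-s}g_i\in G_{O\setminus C^{\epsilon_i}}$ for every $i$. For such $s$ the second assertion of the lemma gives $(R_{-s}g)h'\in G^{(N)}$, and so
$$S_N\geq\mu\big((R_{-s}g)h'\big)\geq\mu(R_{-s}g)+\mu(h')-D(\mu)\geq\mu(R_{-s}g)+S_N-1-2D(\mu)\,.$$
This proves \eqref{eq:limsup}. Applying it to $g=\phi^{\pm m}$ and using homogeneity, we obtain
$$\limsup_{s\to\infty}|\mu(R_{-s}\phi)|\leq\frac{2D(\mu)+1}{m}$$
for every $m\in\N$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
A homogeneous quasi-morphism which vanishes on the commutator subgroup is a homomorphism. Indeed, $(ab)^m=a^mb^mc$ with $c$ in the commutator subgroup, so $m|\mu(ab)-\mu(a)-\mu(b)|\leq2D(\mu)$ for all $m$.

(i) Let $E$ be the span of the $\mu\circ R_s$ modulo homomorphisms. The defect is a norm on $E$. By the preceding remark, pointwise convergence on $\ker\Cal=[G,G]$ defines a Hausdorff vector topology on $E$. Since $E$ is finite-dimensional, the two topologies coincide. Theorem \ref{thm:main} then gives $D(\mu\circ R_{-s})\to0$. But $R_{-s}$ is an automorphism, so $D(\mu\circ R_{-s})=D(\mu)$. Hence $D(\mu)=0$.

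(ii) Let $\mu$ be a homogeneous quasi-morphism on $\wh G$. Rescaling is inner in $\wh G$, so $\mu|_G$ is invariant under it. By (i), $\mu|_G=\tau\circ\Cal$ for an additive map $\tau$. We have $\Cal\circ R_s=e^{(n+1)s}\Cal$. Choosing $s$ with $e^{(n+1)s}=2$ gives $2\tau=\tau$, so $\mu|_G=0$.

The commutator subgroup of $\wh G$ is contained in $G$. It contains $\ker\Cal$ and the elements $(R_s\phi)\phi^{-1}$, whose Calabi invariants take all real values. So it equals $G$. It follows that $\mu$ is a homomorphism which factors through $\wh G/G=\R$. The last assertion follows from Bavard duality \cite{Bavard}, by which the stable commutator length vanishes identically on the commutator subgroup when all homogeneous quasi-morphisms are homomorphisms.
\end{proof}

\subsection{Proof of Theorem \ref{thm:spectral}}

Here $W$ is any complete Liouville manifold. Fix a compact domain $W_0\subset W$ along whose boundary $Y$ points outward. Its skeleton $\Sigma=\bigcap_{s\geq0}\Delta_{-s}(W_0)$ is a compact invariant subset of $\Int W_0$.

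\begin{lemma}\label{lem:overlap}
There is $m\in\N$ such that for every $M\in\N$ one can find $u_1,\dots,u_M\in G$ for which no point lies in more than $m$ of the sets $u_j(\Sigma)$.
\end{lemma}

\begin{proof}
Fix a complete Riemannian metric and let $\Sigma_r$ be the $r$-neighborhood of $\Sigma$. The letter $C$ denotes constants independent of $r$. Choose $r_0>0$ with $\Sigma_{r_0}\subset W_0$, and a Lipschitz constant $A>1$ for $\Delta_1$ on $W_0$. Then $\Delta_1(\Sigma_r)\subset\Sigma_{Ar}$ for $r\leq r_0$, so $\Delta_l(\Sigma_{r_0A^{-l}})\subset W_0$ for all $l\in\N$. Since $\Delta_l$ multiplies volume by $e^{nl}$, we get
$$\Vol(\Sigma_r)\leq Cr^\alpha\quad\text{for }r\leq r_0\,,\qquad\text{where }\alpha=n/\log A>0\,.$$
Choose $m$ with $(m+1)\alpha>2n$.

Take the family \eqref{eq:family} for $K=W_0$, with $\cB$ so small that $u_a(\Sigma)\subset W_0$ for all $a\in\cB$. Let $a$ be uniformly distributed in $\cB$. By \eqref{eq:family} and compactness, the distribution of $u_a^{-1}(x)$ has a density which is bounded uniformly in $x\in W_0$. Hence $u_a^{-1}(x)\in\Sigma_r$ with probability at most $Cr^\alpha$.

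Let $a_0,\dots,a_m$ be independent and uniformly distributed in $\cB$. For small $r$, choose an $r$-net in $W_0$ with at most $Cr^{-2n}$ points. If the sets $u_{a_j}(\Sigma)$ have a common point, then some point $x$ of the net satisfies $u_{a_j}^{-1}(x)\in\Sigma_{Cr}$ for all $j$. The probability of this is at most $Cr^{(m+1)\alpha-2n}$, which tends to zero with $r$. So almost surely these $m+1$ sets have no common point. Consequently $M$ independent samples almost surely have the required property.
\end{proof}

\begin{prop}\label{prop:average}
Let $m$ be as in Lemma \ref{lem:overlap}, and let $H$ be a Hamiltonian supported in $W_0$ with $|H|\leq b$. For every $M\in\N$ there is a product $\Phi$ of $M$ conjugates of $\phi_H$ with $\rho(\Phi)\leq2mb$.
\end{prop}

\begin{proof}
Write $\phi\preceq\psi$ if $\phi^{-1}\psi$ is generated by a nonnegative Hamiltonian. Elements so generated form a conjugation-invariant semigroup, so $\preceq$ is transitive and invariant under left and right multiplication. The formulas of Section \ref{ss:prelim} show that $K\leq K'$ implies $\phi_K\preceq\phi_{K'}$. The function $\rho_+$ is subadditive and vanishes on elements generated by nonpositive Hamiltonians. Hence $\phi\preceq\psi$ implies $\rho_+(\phi)\leq\rho_+(\psi)$.

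Take $u_1,\dots,u_M$ from Lemma \ref{lem:overlap}. By compactness, $\Sigma$ has an open neighborhood $U$ such that no point lies in more than $m$ of the sets $u_j(U)$. Choose $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ near $\Sigma$, and put $\chi_j=\chi\circ u_j^{-1}$.

The element $R_{-s}\phi_H$ is generated by $e^{-s}H\circ\Delta_s$. For large $s$ this function is supported in $\{\chi=1\}$, so its absolute value is at most $\eta\chi$, where $\eta=e^{-s}b$. Therefore
$$\Psi_s:=\prod_{j=1}^Mu_j(R_{-s}\phi_H)u_j^{-1}\ \preceq\ \phi_{\eta\chi_1}\cdots\phi_{\eta\chi_M}\,.$$
The right-hand side is generated by
$$\eta\sum_{j=1}^M\chi_j\circ(w_j^t)^{-1}\,,\qquad\text{where }w_j^t=\phi_{\eta\chi_1}^t\cdots\phi_{\eta\chi_{j-1}}^t\,.$$
The functions $\chi_j$ do not depend on $s$, so $w_j^t$ tends to the identity uniformly as $s\to\infty$. For large $s$ the $j$-th summand is thus supported in $u_j(U)$, and the sum is at most $m$ everywhere. This gives $\rho_+(\Psi_s)\leq m\eta$.

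The same argument, with the factors inverted and taken in the opposite order, gives $\rho_+(\Psi_s^{-1})\leq m\eta$ for large $s$. Since $\rho\circ R_s=e^s\rho$, the element $\Phi=R_s\Psi_s$ is as required.
\end{proof}

To prove the theorem, take any $\phi_H\in G$, and choose $W_0$ and $b$ so that Proposition \ref{prop:average} applies. Let $B$ be a bound for $|\mu|$ on $\{\rho\leq2mb\}$. For every $M$ we obtain
$$M|\mu(\phi_H)|-(M-1)D(\mu)\leq|\mu(\Phi)|\leq B\,.$$
Letting $M\to\infty$ gives $|\mu(\phi_H)|\leq D(\mu)$. So $\mu$ is bounded on $G$, and being homogeneous, it vanishes. \qed

\subsection{Proof of Theorem \ref{thm:tori}}

Let $W=T^*\T^n$, where $\T^n=\R^n/\Z^n$. The complement $U$ of a fiber is connected, and it is also dispersible. Indeed, the projection of a compact set $K\subset U$ misses a ball in $\T^n$. There is a function $f$ on $\T^n$ all of whose critical points lie in this ball. For large $r$, the translates of $K$ by $jr\,df$, $j\in\N$, are pairwise disjoint.

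By Lemma \ref{lem:normalize}, we may subtract from $\mu$ a homomorphism $\tau\circ\Cal$ and assume that $\mu$ vanishes on $G_U$. Translations in $q$ are Hamiltonian and can be cut off, so $\mu$ then vanishes on the subgroup attached to the complement of any fiber. It suffices to show that the functional
$$\zeta\colon C_c^\infty(\R^n)\to\R\,,\qquad\zeta(h)=\mu(\phi_{h(p)})$$
is zero. It is additive, because the flows in question commute.

Fix $v\in\Z^n\setminus\{0\}$ and put $\theta=\langle v,q\rangle\in\R/\Z$. Suppose that $|\partial_vh|\leq1/4$. Then the flow of $h$ changes $\theta$ by at most $1/4$ in unit time. Choose a smooth function $\beta$ on $\R/\Z$ which equals $1$ for $|\theta|\leq1/3$ and vanishes near $1/2$, and let $K=\beta(\theta)h(p)$. This Hamiltonian is supported away from the fibers over $\theta=1/2$. The element $\phi_K^{-1}\phi_h$ is generated by $(h-K)\circ\phi_K^t$, which vanishes for $|\theta|<1/12$. So $\mu$ vanishes on both $\phi_K$ and $\phi_K^{-1}\phi_h$, and $|\zeta(h)|\leq D(\mu)$. Since $\zeta$ is $\mathbb Q$-linear, it follows that
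$$|\zeta(h)|\leq4D(\mu)\,\|\partial_vh\|_{C^0}\qquad\text{for all }h\in C_c^\infty(\R^n)\text{ and }v\in\Z^n\setminus\{0\}\,.$$

In particular, $\zeta$ is $\R$-linear and extends uniquely to a tempered distribution. By the Hahn--Banach and Riesz theorems, for each $v$ there is a finite signed measure $\nu_v$ on $\R^n$ with $\zeta=\partial_v\nu_v$. The Fourier transform $\wh\zeta(\xi)=i\langle v,\xi\rangle\,\wh\nu_v(\xi)$ is therefore a continuous function which vanishes on the hyperplane $v^\perp$. For $n\geq2$ the union of these hyperplanes is dense in $\R^n$. Hence $\zeta=0$. \qed

\end{document}
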